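\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rmc}{\mathrm{c}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfC}{\mathsf{C}}
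\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uc}{\operatorname{uc}}

\begin{document}

\title[Ulrich modules of minimal rank]{Ulrich modules of minimal rank over rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the smallest rank of an Ulrich module over a rational surface singularity
in terms of the dual graph of the minimal resolution.
For weighted homogeneous singularities, we give a complete list:
the smallest rank is one, except for a family indexed by pairs of coprime integers and beginning with $E_8$, where it is two.
The same family classifies the weighted homogeneous rational singularities that contain no smooth curve.
\end{abstract}

\maketitle

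\section{Introduction}

Let $(R,\fkm,\Bbbk)$ be a Cohen-Macaulay (= CM) local domain, and $M$ be a non-zero maximal Cohen-Macaulay (= MCM) $R$-module.
The number $\mu_R(M)$ of minimal generators of $M$ never exceeds its multiplicity $\rme(M)=(\rank_RM)\rme(R)$.
The modules attaining this bound are the subject of this paper.

\begin{dfn}[\cite{Ulr,BHU}]
We call $M$ an Ulrich module if $\mu_R(M)=\rme(M)$.
The Ulrich complexity $\uc(R)$ is the smallest rank of an Ulrich $R$-module (cf.~\cite{BES}).
\end{dfn}

There are two basic questions concerning these modules.
The first, due to Ulrich \cite{Ulr}, asks whether they exist.
The second, which Eisenbud and Schreyer \cite{ES} raised for projective varieties, asks for their smallest rank.
It is now known that the answer to the first one can be negative already in dimension two,
both for normal local rings \cite{IMWZ} and for smooth projective surfaces \cite{Ang},
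although it is positive for many two dimensional rings \cite{BHU,IMW}.
A rational surface singularity has maximal embedding dimension, and hence admits Ulrich modules \cite{BHU}.
Thus, it is the second question that remains for this class. The following is known.
\begin{itemize}
\item[$\cdot$] The dual of a non-free indecomposable special CM module is Ulrich (see \cite{IW,GOTWY}).
By \cite{Wun}, it follows that $\uc(R)$ is at most the smallest coefficient of the fundamental cycle.
\item[$\cdot$] For cyclic quotient singularities, Nakajima and Yoshida \cite{NY} classified the indecomposable Ulrich modules.
All of them have rank one.
\item[$\cdot$] The singularity $E_8$ is factorial, so it has no Ulrich module of rank one.
This argument applies to no other rational surface singularity over an algebraically closed field \cite{Lip}.
\end{itemize}
In this paper, we will determine $\uc(R)$ for all rational surface singularities.
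The main difficulty is to decide when rank one occurs.

\medskip

Let $R$ be a rational surface singularity. We denote the exceptional curves of its minimal resolution by $E_v$,
their self-intersection numbers by $-b_v$, and the fundamental cycle by $Z=\sum z_vE_v$.
We consider words whose letters are the curves $E_v$.

\begin{dfn}
\label{def_word}
An \emph{Ulrich word} is a word satisfying the following for every $v$:
\begin{itemize}
\item[(W1)] The letter $E_v$ occurs exactly $z_v$ times.
\item[(W2)] Between two consecutive occurrences of $E_v$, there are exactly $b_v$ letters (counted with repetition)
that are adjacent to $E_v$ in the dual graph.
\end{itemize}
\end{dfn}

When $b_v=2$ for all $v$, the condition (W2) is the one that characterizes reduced words of minuscule elements
in simply laced Weyl groups \cite{Ste}. Our first result is the following.

\begin{thm}[= Theorem~\ref{main}]
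\label{intro1}
We have that $\uc(R)=1$ if the dual graph of $R$ admits an Ulrich word, and $\uc(R)=2$ otherwise.
\end{thm}

In particular, $\uc(R)$ does not depend on the analytic structure.
For star-shaped graphs, which include the dual graphs of all weighted homogeneous singularities,
we can turn this criterion into a list.
For coprime integers $2\le p<q$, let $a_1,a_2$ be the unique integers satisfying
\begin{equation}
\label{def_a}
qa_1+pa_2=pq+1,\qquad 0<a_1<p,\quad 0<a_2<q.
\end{equation}
We denote by $\Gamma_{p,q}$ the star-shaped graph whose central curve is a $(-2)$-curve,
and whose three arms are given by the Hirzebruch-Jung continued fractions of
\[
\frac{p}{a_1},\qquad \frac{q}{a_2},\qquad \frac{p+q}{p+q-1}.
\]
For example, $\Gamma_{2,3}$ is the graph $E_8$. Every $\Gamma_{p,q}$ is rational (see Lemma~\ref{lem_Gamma}).

\begin{thm}[= Theorem~\ref{main2}]
\label{intro2}
Suppose that the dual graph of $R$ is star-shaped. Then, the following are equivalent:
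\begin{itemize}
\item[$(1)$] $R$ has no Ulrich module of rank one.
\item[$(2)$] $\Spec R$ contains no smooth curve.
\item[$(3)$] The dual graph is $\Gamma_{p,q}$ for some coprime integers $2\le p<q$.
\end{itemize}
\end{thm}

For graphs with several branch points, our answer is the criterion in Theorem~\ref{intro1}, and we do not give a list.
We will see that the situation is indeed different there.

\begin{thm}[= Propositions~\ref{many_nodes} and \ref{no_curve}]
There exist rational surface singularities with $\uc(R)=2$ whose dual graphs have arbitrarily many branch points.
There also exists a rational surface singularity with $\uc(R)=1$ that contains no smooth curve.
\end{thm}

The paper is arranged as follows.
In Section~\ref{prelim}, we recall how to count generators on the resolution,
and describe the fundamental cycle of a star-shaped graph using continued fractions.
In Section~\ref{general_case}, we reduce the problem to vector bundles on the fundamental cycle, and prove Theorem~\ref{intro1}.
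Section~\ref{star_case} is devoted to Theorem~\ref{intro2}.
In Section~\ref{further_topics}, we discuss graphs that are not star-shaped.

\subsection*{Notations}
In what follows, $\Bbbk$ is an algebraically closed field of any characteristic.
A rational surface singularity is a two dimensional complete normal local $\Bbbk$-algebra $R$ with residue field $\Bbbk$
that is not regular, and whose minimal resolution $\pi:X\rightarrow\Spec R$ satisfies $\rmH^1(\calO_X)=0$.
We write $E=\bigcup E_v$. A cycle is an integral linear combination of the curves $E_v$,
and we regard an effective cycle as a subscheme of $X$.
A coherent sheaf on such a subscheme is called \emph{acyclic} if both $\rmH^0$ and $\rmH^1$ vanish.
We denote the fractional part of a real number $r$ by $\{r\}$.

\section{Preliminaries}
\label{prelim}

In this section, we collect the known facts that we need, and include proofs when they are short.

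\subsection{Rational surface singularities}

An effective cycle $D$ is anti-nef if $D\cdot E_v\le 0$ for all $v$,
and the fundamental cycle $Z$ is the smallest non-zero anti-nef cycle. All of its coefficients are positive.
For any cycle $D$, we set $\chi(D)\coloneqq-\frac12(D^2+K_X\cdot D)$. Then, we have that
\begin{equation}
\label{chi_add}
\chi(D+D')=\chi(D)+\chi(D')-D\cdot D'.
\end{equation}
If $D$ is effective and $\calF$ is a vector bundle on $X$, then the Riemann-Roch formula reads
$\chi(\calF|_D)=(\rank\calF)\chi(D)+\rmc_1(\calF)\cdot D$.
Note that $\rmH^2$ vanishes for coherent sheaves on $X$, so that $\rmH^1$ is right exact.

\begin{thm}[\cite{Art,Lip}]
\label{artin}
Let $R$ be a rational surface singularity.
\begin{itemize}
\item[$(1)$] The curves $E_v$ are smooth rational curves meeting transversally, and the dual graph is a tree.
\item[$(2)$] $\fkm\calO_X=\calO_X(-Z)$ and $\rme(R)=-Z^2$.
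\item[$(3)$] $\chi(D)\ge1$ for every non-zero effective cycle $D$, and $\chi(Z)=1$.
\item[$(4)$] There is a line bundle on $X$ with any prescribed degrees on the curves $E_v$.
\end{itemize}
\end{thm}

Conversely, a normal surface singularity with $\chi(Z)=1$ is rational \cite{Art}.
Thus, we call a connected negative definite graph of smooth rational curves \emph{rational} if $\chi(Z)=1$.

The multiplicity of an irreducible curve in $\Spec R$ is the intersection number of $Z$ with its strict transform.
Since $R$ is complete, for each $v$ there is a curve whose strict transform meets $E$ only at a general point of $E_v$, transversally.
Therefore, we have the following.

\begin{prop}[cf.~\cite{GL}]
\label{smooth_curve}
$\Spec R$ contains a smooth curve if and only if $z_v=1$ for some $v$.
\end{prop}

We fix a minimal reduction $(x,y)$ of $\fkm$. For an MCM module $M$, the length of $M/(x,y)M$ is $\rme(M)$.
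Hence, $M$ is Ulrich if and only if $\fkm M=(x,y)M$.
Since $x,y$ generate $\calO_X(-Z)$, every vector bundle $\calF$ on $X$ fits into a locally split exact sequence
\begin{equation}
\label{koszul}
0\longrightarrow\calF(Z)\longrightarrow\calF^{\oplus2}\xrightarrow{(x,y)}\calF(-Z)\longrightarrow0.
\end{equation}

The next lemma goes back to \cite{AV,Esn,Wun}.
In the cyclic case, the formula (\ref{mu}) was used in \cite{NY} to detect Ulrich modules.

\begin{lem}
\label{full}
Let $M$ be an MCM $R$-module, and $\widetilde M\coloneqq\pi^*M/\tor$.
Then, $\widetilde M$ is a vector bundle with $\rmH^0(X,\widetilde M)=\rmH^0(X\setminus E,\widetilde M)=M$ and $\rmH^1(\widetilde M)=0$.
Furthermore, we have that
\begin{equation}
\label{mu}
\mu_R(M)=\rank_RM+\rmc_1(\widetilde M)\cdot Z.
\end{equation}
\end{lem}

\begin{proof}
The sheaves $\widetilde M$ and $\widetilde M(-Z)$ are globally generated, and hence have no $\rmH^1$.
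Since $M$ is reflexive, we have that
$M\subset\rmH^0(\widetilde M)\subset\rmH^0(\widetilde M^{\vee\vee})\subset\rmH^0(X\setminus E,\widetilde M)=M$.
Thus, the finite length sheaf $\widetilde M^{\vee\vee}/\widetilde M$ has no sections, and $\widetilde M$ is locally free.

Minimal generators of $M$ give an exact sequence $0\rightarrow\calK\rightarrow\calO_X^{\oplus\mu}\rightarrow\widetilde M\rightarrow0$
with $\rmH^1(\calK)=0$. By (\ref{koszul}), we also have that $\rmH^1(\calK(-Z))=0$, and hence $\rmH^0(\widetilde M(-Z))=\fkm M$.
It follows that $\mu_R(M)=\dim_\Bbbk\rmH^0(\widetilde M|_Z)=\chi(\widetilde M|_Z)$, which is (\ref{mu}).
\end{proof}

\subsection{Star-shaped graphs}
\label{subsec_star}

A tree is star-shaped if it has at most one branch point.
If the dual graph is a chain, then $Z=\sum E_v$.
Otherwise, it consists of a central curve $E_0$ and $t\ge3$ arms.

Consider an arm $E_1,\cdots,E_s$, numbered from the center outwards. We write
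\[
\frac na=b_1-\cfrac{1}{b_2-\cfrac{1}{\cdots-\frac{1}{b_s}}},\qquad 0<a<n,\quad\gcd(a,n)=1.
\]
Its $i$-series is defined by $i_0=n$, $i_1=a$ and $i_{j+1}=b_ji_j-i_{j-1}$.
It satisfies $i_0>i_1>\cdots>i_s=1>i_{s+1}=0$.
For a cycle $D=\sum d_vE_v$, the recursion shows that
\begin{equation}
\label{pairing}
D\cdot\sum_{l=j}^si_lE_l=i_jd_{j-1}-i_{j-1}d_j\qquad(1\le j\le s).
\end{equation}

Let $n_h/a_h$ $(h=1,\cdots,t)$ be the fractions of the arms, and set
\begin{equation}
\label{def_delta}
r_h\coloneqq1-\frac{a_h}{n_h},\qquad
\delta(k)\coloneqq b_0k-\sum_{h=1}^t\Big\lceil\frac{ka_h}{n_h}\Big\rceil=(b_0-t)k+\sum_{h=1}^t\lfloor kr_h\rfloor.
\end{equation}
The following is a statement about graphs, and so it does not depend on $\Bbbk$.

\begin{thm}[\cite{Pin}]
\label{pinkham}
The graph is negative definite if and only if $b_0>\sum a_h/n_h$.
In this case, it is rational if and only if $\delta(k)\ge-1$ for all $k\ge1$.
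\end{thm}

\begin{lem}[cf.~\cite{Nem}]
\label{lem_arm}
The coefficient $z_0$ is the smallest integer $k\ge1$ with $\delta(k)\ge0$.
Furthermore, $z_v\ge2$ holds for all $v$ if and only if $z_0>n_h$ for all $h$.
\end{lem}

\begin{proof}
For $k\ge1$, let $Y(k)$ be the cycle whose central coefficient is $y_0=k$,
and whose coefficients on each arm are given by $y_j=\lceil y_{j-1}i_j/i_{j-1}\rceil$.
This formula also gives $y_{s+1}=0$, and we have that
\[
y_{j+1}=b_jy_j-\lfloor y_ji_{j-1}/i_j\rfloor\le b_jy_j-y_{j-1}\qquad(1\le j\le s).
\]
Thus, $Y(k)\cdot E_j\le0$ on the arms, while $Y(k)\cdot E_0=-\delta(k)$.
On the other hand, (\ref{pairing}) shows that an anti-nef cycle $D$ with $d_0=k$ satisfies $D\ge Y(k)$, and hence $\delta(k)\ge0$.
This proves the first assertion, and that $Z=Y(z_0)$.

If $k\le n$, then $1\le y_j\le i_j$ for $j=1,\cdots,s$, and hence $y_s=1$.
If $k>n$, then $y_j>i_j\ge1$ for $j=0,\cdots,s$. The second assertion follows.
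\end{proof}

\begin{ex}
The arms of $\Gamma_{3,4}$ are given by $3/1$, $4/3$ and $7/6$.
We have that $\delta(k)=-1$ for $k=1,\cdots,7$, and $\delta(8)=0$.
The fundamental cycle is shown below, where the square is a $(-3)$-curve and the dots are $(-2)$-curves.
\[
\begin{tikzpicture}[scale=0.85]
\draw (0,0)--(9,0); \draw (3,0)--(3,-1);
\foreach \x/\z in {0/2,1/4,2/6,3/8,4/7,5/6,6/5,7/4,8/3,9/2}
{\fill (\x,0) circle (2.3pt); \node at (\x,0.4) {$\z$};}
\fill (2.9,-1.1) rectangle (3.1,-0.9); \node at (3.4,-1) {$3$};
\end{tikzpicture}
\]
The multiplicity is $-Z^2=5$.
By Theorem~\ref{main2} below, every divisorial ideal of this singularity is generated by at most four elements.
\end{ex}

\section{Ulrich modules of rank one and two}
\label{general_case}

In this section, the dual graph is arbitrary.
First, we reduce the existence of Ulrich modules to a problem on the curve $Z$.

\begin{lem}
\label{vanishing}
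Let $\calG$ be a non-zero vector bundle on $X$ such that $\calG|_Z$ is acyclic. Then, we have that
\[
\rmH^1(X,\calG)=0\quad\text{and}\quad\rmH^0(X,\calG(-Z))=\rmH^0(X\setminus E,\calG),
\]
and the latter is an Ulrich module of the same rank as $\calG$.
\end{lem}

\begin{proof}
By restricting (\ref{koszul}) to $Z$ and using induction on $j$, we see that
\[
\rmH^0(\calG(jZ)|_Z)=0\quad\text{and}\quad\rmH^1(\calG(-jZ)|_Z)=0\qquad\text{for all }j\ge0.
\]
The second vanishing gives $\rmH^1(\calG|_{jZ})=0$ for all $j\ge1$, and hence $\rmH^1(\calG)=0$ by the theorem on formal functions.
The first one shows that $M\coloneqq\rmH^0(\calG(-Z))$ is equal to $\rmH^0(\calG(jZ))$ for all $j\ge0$.
Thus, $M=\rmH^0(X\setminus E,\calG)$, which is an MCM module of the stated rank.
Finally, we apply (\ref{koszul}) to $\calF=\calG(-Z)$.
Since $\rmH^1(\calG)=0$, we obtain $(x,y)M=\rmH^0(\calG(-2Z))\supset\fkm M$. Therefore, $M$ is Ulrich.
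\end{proof}

\begin{prop}
\label{reduction}
Let $m\ge1$. Then, $R$ has an Ulrich module of rank $m$ if and only if there is an acyclic vector bundle of rank $m$ on $Z$.
Every such bundle is the restriction of a vector bundle on $X$.
\end{prop}

\begin{proof}
Let $M$ be an MCM module of rank $m$.
By Lemma~\ref{full}, we have that $\rmH^0(\widetilde M)=\rmH^0(\widetilde M(Z))$ and $\rmH^1(\widetilde M)=0$.
Hence, $\widetilde M(Z)|_Z$ has no sections. By (\ref{mu}), its Euler characteristic is
\[
m+\rmc_1(\widetilde M)\cdot Z+mZ^2=\mu_R(M)-\rme(M).
\]
Thus, this bundle is acyclic if $M$ is Ulrich.

Conversely, the obstruction to extending a vector bundle from $jZ$ to $(j+1)Z$ lies in $\rmH^2$ of a sheaf on $Z$, and so it vanishes.
Since $R$ is complete, Grothendieck's existence theorem shows that every vector bundle on $Z$ extends to $X$.
Then, we can apply Lemma~\ref{vanishing}.
\end{proof}

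We can now prove our first theorem.
The bundle of rank two below is obtained by a Serre construction, as is usual for Ulrich bundles of rank two (cf.~\cite{ES}).

\begin{thm}
\label{main}
Let $R$ be a rational surface singularity.
\begin{itemize}
\item[$(1)$] $R$ has an Ulrich module of rank one if and only if its dual graph admits an Ulrich word.
\item[$(2)$] $R$ has an Ulrich module of rank two.
\end{itemize}
\end{thm}

\begin{proof}
(1) For a word $F_1F_2\cdots F_N$ satisfying (W1), we set $S_j\coloneqq F_1+\cdots+F_j$, so that $S_0=0$ and $S_N=Z$.
For a line bundle $\calL$ on $X$, we consider the condition
\begin{equation}
\label{steps}
\calL\cdot F_j=S_{j-1}\cdot F_j-1\qquad(j=1,\cdots,N).
\end{equation}
If $F_j=F_l=E_v$ $(j<l)$ are consecutive occurrences, then $(S_{l-1}-S_{j-1})\cdot E_v$ is
the number of letters between them that are adjacent to $E_v$, minus $b_v$.
Thus, (W2) says exactly that $S_{j-1}\cdot F_j$ depends only on the curve $F_j$.
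By Theorem~\ref{artin}\,(4), this holds if and only if (\ref{steps}) has a solution $\calL$.

If (\ref{steps}) holds, then $\calL|_Z$ has a filtration whose quotients are
$\calL(-S_{j-1})|_{F_j}\cong\calO_{\mathbb P^1}(-1)$.
Hence, $\calL|_Z$ is acyclic, and Proposition~\ref{reduction} gives an Ulrich module of rank one.

Conversely, suppose that $R$ has an Ulrich module of rank one, and take a line bundle $\calL$ on $X$ such that $\calL|_Z$ is acyclic.
Assume that we have chosen $F_1,\cdots,F_{j-1}$ such that $D\coloneqq Z-S_{j-1}$ is effective and non-zero,
and $\calL'\coloneqq\calL(-S_{j-1})$ is acyclic on $D$.
Then, $\calL'\cdot D=-\chi(D)<0$, and so $D$ has a component $F_j$ with $\calL'\cdot F_j<0$.
Since $\rmH^1(\calL'|_{F_j})$ is a quotient of $\rmH^1(\calL'|_D)=0$, this degree is $-1$.
By the exact sequence
\[
0\longrightarrow\calL'(-F_j)|_{D-F_j}\longrightarrow\calL'|_D\longrightarrow\calL'|_{F_j}\longrightarrow0,
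\]
the left term is again acyclic.
Continuing until $S_N=Z$, we obtain a word satisfying (W1) and (\ref{steps}).

(2) Take a closed point $P\in Z$, and let $\calI\subset\calO_Z$ be its ideal sheaf.
Since $\rmH^0(\calO_Z)=\Bbbk$ and $\rmH^1(\calO_Z)=0$, the CM sheaf $\calI$ is acyclic.
By Serre duality, $\calI^\dagger\coloneqq\mathcal{H}om(\calI,\omega_Z)$ is also acyclic.
Note that $\omega_Z$ is invertible, so that both sheaves are invertible away from $P$.

Let $A=\calO_{Z,P}$, and choose generators $f,g$ of its maximal ideal $\fkn$ such that $f$ is a non-zerodivisor.
Then, the sequence
\[
0\longrightarrow\Hom_A(\fkn,A)\xrightarrow{\;\varphi\mapsto(\varphi(g),-\varphi(f))\;}A^{\oplus2}\xrightarrow{(f,g)}\fkn\longrightarrow0
\]
is exact. Indeed, a pair $(c,d)$ with $fc+gd=0$ is the image of the multiplication by $-d/f$.
This sequence defines a global section of the sheaf $\mathcal{E}xt^1_{\calO_Z}(\calI,\calI^\dagger)$, which is supported at $P$.
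Since $\dim Z=1$, the section lifts to $\Ext^1_Z(\calI,\calI^\dagger)$.
The middle term of the corresponding extension is an acyclic vector bundle of rank two on $Z$.
Thus, the assertion follows from Proposition~\ref{reduction}.
\end{proof}

We also recover the known case mentioned in the introduction.

\begin{cor}
\label{reduced}
If $z_v=1$ for some $v$, then $\uc(R)=1$.
\end{cor}

\begin{proof}
A general point of $E_v$ is a smooth point of $Z$, and its ideal sheaf is an acyclic line bundle.
\end{proof}

In order to show that Ulrich words do not exist, we will use the following property.

\begin{prop}
\label{minimum}
Let $F_1\cdots F_N$ be an Ulrich word, and $\calL$ be as in $(\ref{steps})$.
We set $\psi(D)\coloneqq\chi(D)+\calL\cdot D$.
Then, $\psi(D)\ge0$ for every cycle $D$, and $\psi(S_j)=0$ for $j=0,\cdots,N$. In particular, we have that
\begin{equation}
\label{voronoi}
|(S_l-S_j)\cdot Y|\le-Y^2\qquad\text{for all $j,l$ and every cycle $Y$}.
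\end{equation}
\end{prop}

\begin{proof}
The equalities $\psi(S_j)=0$ follow from (\ref{chi_add}) and (\ref{steps}).
Let $D$ be an effective cycle. By Lemma~\ref{vanishing}, we have that $\rmH^1(\calL)=0$ and $\rmH^0(\calL)=\rmH^0(\calL(D))$.
Thus, $\rmH^1(\calL|_D)=0$ and $\rmH^0(\calL(D)|_D)=0$, and hence
\[
\psi(D)=\chi(\calL|_D)\ge0,\qquad\psi(-D)=-\chi(\calL(D)|_D)\ge0.
\]
An arbitrary cycle can be written as $D-D'$, where $D$ and $D'$ are effective and have no common component.
Then, $\psi(D-D')=\psi(D)+\psi(-D')+D\cdot D'\ge0$.
Finally, (\ref{chi_add}) gives
\[
0\le\psi(S_j+Y)+\psi(S_l-Y)=-Y^2+(S_l-S_j)\cdot Y.
\]
Applying this to $Y$ and $-Y$, we obtain (\ref{voronoi}).
\end{proof}

\begin{ex}
\label{ex_E7}
We label the graph $E_7$ as follows, and identify $E_6$ with the subgraph on $1,\cdots,6$.
\[
\begin{tikzpicture}[scale=0.85]
\draw (0,0)--(5,0); \draw (2,0)--(2,-0.9);
\foreach \x/\z in {0/1,1/3,2/4,3/5,4/6,5/7}
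{\fill (\x,0) circle (2.3pt); \node at (\x,0.4) {$\z$};}
\fill (2,-0.9) circle (2.3pt); \node at (2.35,-0.9) {$2$};
\end{tikzpicture}
\]
We define the words
\[
\sfA=6\,5\,4\,2\,3\,1\,4\,3\,5\,4\,2\,6\,5\,4\,3\,1,\qquad
\sfB=6\,5\,4\,2\,3\,4\,5\,6,\qquad
\sfC=7\,\sfA\,7\,\sfB\,7.
\]
By inspection, $\sfC$ satisfies (W2), and the first occurrence of each of $1,\cdots,6$ is preceded by exactly one adjacent letter.
The letters $1,\cdots,7$ occur $(2,2,3,4,3,2,1)$ times in $7\,\sfA$, and so this is an Ulrich word for $E_7$.
They occur $(2,3,4,6,5,4,3)$ times in $\sfC$. We will use these words again in Section~\ref{further_topics}.
\end{ex}

\section{Ulrich modules for star-shaped cases}
\label{star_case}

In this section, we keep the notation of Subsection~\ref{subsec_star}.
First, we examine the graphs $\Gamma_{p,q}$. By (\ref{def_a}), these are characterized by
\begin{equation}
\label{Gamma_r}
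b_0=2,\quad t=3,\quad(n_1,n_2)=(p,q),\quad r_1+r_2=1-\frac1{pq},\quad r_3=\frac1{p+q}.
\end{equation}

\begin{lem}
\label{lem_Gamma}
The graph $\Gamma_{p,q}$ is negative definite and rational, and $z_0>p+q$.
\end{lem}

\begin{proof}
Since $pq>p+q$, we have that $b_0-\sum a_h/n_h=\frac1{p+q}-\frac1{pq}>0$.
For $k\ge1$, the number
\[
\nu(k)\coloneqq k-\lfloor kr_1\rfloor-\lfloor kr_2\rfloor=\frac k{pq}+\{kr_1\}+\{kr_2\}
\]
is a positive integer, and $\delta(k)=\lfloor k/(p+q)\rfloor-\nu(k)$.
Since $\{kr_1\}\le1-1/p$ and $\{kr_2\}\le1-1/q$, we have that
\[
\nu(k)\le2+\frac{k-p-q}{pq},
\]
and equality holds for $k=p+q$ by (\ref{def_a}).
Thus, $\nu(k)=1$ for $k<p+q$, and $\nu(p+q)=2$. It follows that $\delta(k)=-1$ for $1\le k\le p+q$.
For $k>p+q$, the same inequality gives $\nu(k)\le1+k/(p+q)$, and hence $\delta(k)\ge-1$.
Now, we apply Theorem~\ref{pinkham} and Lemma~\ref{lem_arm}.
\end{proof}

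The following is our main theorem.

\begin{thm}
\label{main2}
Let $R$ be a rational surface singularity whose dual graph is star-shaped. Then, the following are equivalent:
\begin{itemize}
\item[$(1)$] $R$ has no Ulrich module of rank one, that is, $\uc(R)=2$.
\item[$(2)$] $\Spec R$ contains no smooth curve.
\item[$(3)$] The dual graph is $\Gamma_{p,q}$ for some coprime integers $2\le p<q$.
\end{itemize}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ This follows from Proposition~\ref{smooth_curve} and Corollary~\ref{reduced}.

$(2)\Rightarrow(3)$ We have that $z_v\ge2$ for all $v$, and so the graph is not a chain.
Let $n=\max n_h$. By Lemma~\ref{lem_arm} and Theorem~\ref{pinkham}, we have that $\delta(k)=-1$ for $1\le k\le n$.
The case $k=1$ gives $b_0=t-1$, and then (\ref{def_delta}) becomes
\begin{equation}
\label{beatty}
\lfloor kr_1\rfloor+\cdots+\lfloor kr_t\rfloor=k-1\qquad(1\le k\le n).
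\end{equation}
By Lemma~\ref{key_lem1} below, this forces (\ref{Gamma_r}).

$(3)\Rightarrow(1)$ Assume that $\Gamma_{p,q}$ admits an Ulrich word.
By Lemma~\ref{lem_Gamma}, the letter $E_0$ occurs at least $p+q+1$ times.
For $k=0,1,\cdots,p+q$, let $m_h(k)$ be the number of occurrences of the first curve of the $h$-th arm
before the $(k+1)$-st occurrence of $E_0$, and set $u_h(k)\coloneqq m_h(k)-ka_h/n_h$.
By (W2) and Lemma~\ref{key_lem2} below, we have that
\begin{equation}
\label{two_facts}
\sum_{h=1}^3\big(m_h(l)-m_h(k)\big)=2(l-k),\qquad|u_h(l)-u_h(k)|\le1-\frac1{n_h}.
\end{equation}
The difference $u_h(l)-u_h(k)$ is an integer exactly when $n_h$ divides $l-k$. Therefore,
\begin{equation}
\label{period}
u_h(l)=u_h(k)\iff l\equiv k\pmod{n_h}.
\end{equation}

On the third arm, each difference $m_3(k)-m_3(k-1)$ is $0$ or $1$, and $m_3(p+q)-m_3(0)=p+q-1$.
Hence, there is exactly one $c\in[1,p+q]$ with $m_3(c)=m_3(c-1)$.
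For $0\le k\le q$, we set $\varepsilon_k=1$ if $k<c\le k+p$, and $\varepsilon_k=0$ otherwise. Then, we have that
\[
m_1(k+p)-m_1(k)=a_1,\qquad m_3(k+p)-m_3(k)=p-\varepsilon_k.
\]
By (\ref{two_facts}) and (\ref{def_a}), it follows that
\begin{equation}
\label{second_arm}
u_2(k+p)-u_2(k)=(p-a_1+\varepsilon_k)-\frac{pa_2}q=\varepsilon_k-\frac1q.
\end{equation}
If $\varepsilon_k=1$, then this is the largest difference allowed by (\ref{two_facts}), and so $u_2(k)$ is the minimum of $u_2$.
By (\ref{period}), this cannot happen for two consecutive values of $k$.
On the other hand, $\varepsilon_k=1$ holds precisely for $\max(0,c-p)\le k\le\min(q,c-1)$.
Since $p\ge2$, this range has at least two elements unless $c=1$ or $c=p+q$.
In these two cases, it is $\{0\}$ and $\{q\}$ respectively, and hence $\varepsilon_0\neq\varepsilon_q$.
However, (\ref{period}) and (\ref{second_arm}) show that $\varepsilon_0=\varepsilon_q$.
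This is a contradiction, and (1) follows from Theorem~\ref{main}.
\end{proof}

It remains to prove the two lemmas used above.

\begin{lem}
\label{key_lem1}
Let $t\ge3$, and let $r_1,\cdots,r_t\in(0,1)$ be rational numbers whose reduced denominators are $n_1\le\cdots\le n_t=n$.
If $(\ref{beatty})$ holds, then $t=3$, the integers $p=n_1$ and $q=n_2$ are coprime, $r_1+r_2=1-\frac1{pq}$ and $r_3=\frac1{p+q}$.
\end{lem}

\begin{proof}
For positive integers $k,l$, we say that $r_h$ \emph{carries at} $(k,l)$ if $\{kr_h\}+\{lr_h\}\ge1$.
The number $\lfloor(k+l)r_h\rfloor-\lfloor kr_h\rfloor-\lfloor lr_h\rfloor$ is $1$ in this case, and $0$ otherwise.
Thus, (\ref{beatty}) implies the following:
\[
(\ast)\quad\text{If $k+l\le n$, then exactly one of $r_1,\cdots,r_t$ carries at $(k,l)$.}
\]
For $0<k<n_j$, the number $r_j$ carries at $(k,n_j-k)$, and so the others do not. This gives
\begin{equation}
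\label{mirror}
\{kr_h\}\le\{n_jr_h\}\qquad(h\neq j,\ 0<k<n_j).
\end{equation}
Taking $k=1$, we see that the denominators are distinct.
If $h<j$, then $k$ runs through all non-zero residues modulo $n_h$, and hence
\begin{equation}
\label{extreme}
\{n_jr_h\}=1-\frac1{n_h}\qquad(h<j).
\end{equation}
Therefore, all of $r_1,\cdots,r_{t-2}$ carry at $(n_{t-1},1)$. By $(\ast)$, we have that $t=3$.
Since $\{qr_1\}=\{nr_1\}=1-1/p$, the integers $p,q$ are coprime, and $n=q+mp$ for some $m\ge1$.

Next, we show that $m=1$. Let $1\le k\le mp$.
At $(q,k)$, the number $r_2$ never carries, and $r_1$ carries if and only if $p\nmid k$.
Setting $\theta\coloneqq1-\{qr_3\}$, we obtain from $(\ast)$ that
\begin{equation}
\label{third}
\{kr_3\}\ge\theta\iff p\mid k\qquad(1\le k\le mp).
\end{equation}
By (\ref{third}) and (\ref{mirror}), we have that $r_3<\theta\le\{pr_3\}\le1-\theta$, and in particular $\theta\le1/2$.
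If $kr_3<\theta$, then $(k+1)r_3<2\theta\le1$.
Thus, induction using (\ref{third}) shows that $kr_3<\theta$ for $k<p$, and that $pr_3<1$.
It follows that $\theta\le pr_3\le1-\theta$, and hence $\theta<(p+1)r_3<1$.
If $m\ge2$, then this contradicts (\ref{third}) for $k=p+1$. Therefore, $n=p+q$.

Now, (\ref{extreme}) gives $\{qr_1\}=1-1/p$ and $\{pr_2\}=1-1/q$.
Hence, the integer $pq(r_1+r_2)$ is congruent to $-1$ modulo $pq$.
It is positive and at most $2pq-p-q$, and so it is equal to $pq-1$. Finally, we have that
\[
\lfloor nr_1\rfloor+\lfloor nr_2\rfloor=n\Big(1-\frac1{pq}\Big)-\Big(1-\frac1p\Big)-\Big(1-\frac1q\Big)=n-2.
\]
Thus, (\ref{beatty}) for $k=n$ shows that $nr_3=1$.
\end{proof}

\begin{lem}
\label{key_lem2}
Consider an Ulrich word of a rational star-shaped graph, and an arm $E_1,\cdots,E_s$ with fraction $n/a$.
Let $D$ and $D'$ be the sums of the letters preceding two occurrences of $E_0$, and write $W=D'-D=\sum w_vE_v$.
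Then, we have that
\[
|aw_0-nw_1|\le n-1.
\]
\end{lem}

\begin{proof}
Set $Y_j\coloneqq E_1+\cdots+E_j$, so that $E_0\cdot Y_j=1$.
The cycles $D$, $D+E_0$, $D'$ and $D'+E_0$ are all partial sums of the word.
Thus, (\ref{voronoi}) gives $|(W\pm E_0)\cdot Y_j|\le-Y_j^2$ for both signs, that is,
\[
|W\cdot Y_j|\le-Y_j^2-1=1+\sum_{l=1}^j(b_l-2).
\]
We have that $\sum_{l=1}^si_lE_l=\sum_{j=1}^s(i_j-i_{j+1})Y_j$, with positive coefficients.
By (\ref{pairing}), we obtain
\[
|aw_0-nw_1|\le\sum_{j=1}^s(i_j-i_{j+1})|W\cdot Y_j|\le(b_1-1)i_1+\sum_{l=2}^s(b_l-2)i_l.
\]
The right-hand side is the expansion of $n-1$ in the $i$-series given in \cite[Section~3]{NY}.
Indeed, $(b_l-2)i_l=(i_{l-1}-i_l)-(i_l-i_{l+1})$, and so it is equal to $i_1+(i_0-i_1)-(i_s-i_{s+1})=n-1$.
\end{proof}

\begin{rem}
The divisor class group of a singularity with the graph $\Gamma_{p,q}$ has order
$n_1n_2n_3\,(b_0-\sum a_h/n_h)=pq-p-q$ (see \cite{Lip}).
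Thus, rank one can fail even if there are arbitrarily many MCM modules of rank one.
If $\Bbbk=\mathbb C$, then by \cite{Mos} the link is, up to orientation,
the result of $(pq-p-q)$-surgery on the $(p,q)$-torus knot.
Indeed, both are Seifert manifolds with the pairwise coprime multiplicities $p,q,p+q$,
and their first homology groups have the same order.
\end{rem}

\section{Further topics}
\label{further_topics}

In view of Theorem~\ref{main2}, it is natural to ask the following.

\begin{que}
Let $R$ be a rational surface singularity.
If $\uc(R)=2$, must the dual graph be star-shaped?
If $\uc(R)=1$, must $\Spec R$ contain a smooth curve?
\end{que}

We will show that both answers are negative.
In this section we take $\Bbbk=\mathbb C$, so that every connected negative definite graph comes from a singularity by Grauert's contraction theorem.
A connected graph is negative definite if it carries an anti-nef cycle $D$ with $D^2<0$ \cite{Art}.
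To find $Z$, we use Laufer's algorithm \cite{Lau}:
we start with any curve, and repeatedly add a curve having positive intersection number with the current cycle,
until this cycle is anti-nef. The result is $Z$.
If all of these intersection numbers are $1$, then $\chi(Z)=1$ by (\ref{chi_add}), and the graph is rational.

\subsection{Graphs with many branch points}

\begin{prop}
\label{many_nodes}
For $m\ge1$, consider the graph consisting of a curve $P$ with $P^2=-(3m-1)$ and $m$ copies of $E_7$,
where the vertex $7$ of each copy is joined to $P$. Then, this graph is rational, and $\uc(R)=2$.
\end{prop}

\begin{proof}
Let $\sfC_j$ be the word $\sfC$ of Example~\ref{ex_E7} on the $j$-th copy.
In the word $P\,\sfC_1\cdots\sfC_m\,P$, each letter after the first has intersection number $1$ with the sum of the preceding ones.
The total sum has intersection number $2-3m<0$ with $P$, and $0$ with the other curves.
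Thus, the graph is rational, and the coefficient of $P$ in $Z$ is $2$.

Assume that there is an Ulrich word. Let $D$ and $D'$ be the sums of the letters preceding the first and the second $P$, respectively.
By Proposition~\ref{minimum}, the cycles $D$, $D+P$, $D'$ and $D'+P$ minimize $\psi$.
Fix a copy of $E_7$, and let $\Lambda$ be its lattice of cycles, with the positive definite form $(Y,Y')=-Y\cdot Y'$.
We define $\varpi,\lambda$ in the dual lattice $\Lambda^*$ by $(\varpi,Y)=P\cdot Y$ and $(\lambda,Y)=-\calL\cdot Y$.
The group $\Lambda^*/\Lambda$ has order two and is generated by $\varpi$, and $2\varpi=(2,3,4,6,5,4,3)$.
Suppose that the coefficient of $P$ in a cycle is $k$, and that we vary only its part $Y\in\Lambda$. Then,
\[
\psi=\tfrac12\,(Y-\lambda-k\varpi,\,Y-\lambda-k\varpi)+\text{constant}.
\]
Hence, a minimizing cycle satisfies $Y=\lambda+k\varpi$ whenever this vector lies in $\Lambda$.

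If $\lambda\in\Lambda$, then we compare $D$ (where $k=0$) with $D'+P$ (where $k=2$),
and see that the letter $7$ of this copy occurs three times between the two occurrences of $P$.
If $\lambda\notin\Lambda$, then we compare $D+P$ with $D'$ (where $k=1$), and see that it does not occur there.
Therefore, the number of letters adjacent to $P$ between its two occurrences is divisible by $3$.
This contradicts (W2), and so $\uc(R)=2$ by Theorem~\ref{main}.
\end{proof}

\subsection{Rank one without a smooth curve}

Finally, we consider the graph below. Here, $P^2=-4$, $Q^2=-3$, and all other curves, including $T$, are $(-2)$-curves.
A copy of $E_7$ is joined to $P$ at its vertex $7$, and a copy of $E_6$ is joined to $Q$ at its vertex $6$.
\[
\begin{tikzpicture}[scale=0.85]
\draw (0,0)--(12,0);
\draw (2,0)--(2,-1); \draw (7,0)--(7,-1); \draw (10,0)--(10,-1);
\foreach \x/\z in {0/2,1/4,2/6,3/5,4/4,5/3,8/4,9/5,10/6,11/4,12/2}
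{\fill (\x,0) circle (2.3pt); \node at (\x,0.4) {$\z$};}
\fill (5.9,-0.1) rectangle (6.1,0.1); \node at (6,0.4) {$2$}; \node at (6,-0.42) {$P$};
\fill (6.9,-0.1) rectangle (7.1,0.1); \node at (7,0.4) {$3$}; \node at (7.33,-0.42) {$Q$};
\fill (2,-1) circle (2.3pt); \node at (2.35,-1) {$3$};
\fill (10,-1) circle (2.3pt); \node at (10.35,-1) {$3$};
\fill (7,-1) circle (2.3pt); \node at (7.35,-1) {$2$}; \node at (6.62,-1) {$T$};
\end{tikzpicture}
\]

\begin{prop}
\label{no_curve}
This graph is rational, and its fundamental cycle is given by the numbers in the figure.
The corresponding singularity has multiplicity $9$, contains no smooth curve, and has an Ulrich module of rank one.
\end{prop}

\begin{proof}
We read the words $\sfA,\sfB$ of Example~\ref{ex_E7} on the copy of $E_6$, and $\sfC$ on the copy of $E_7$.
In the word
\[
P\;\sfC\;Q\;\sfA\;T\;Q\;\sfB\;P\;Q\;T,
\]
each letter after the first has intersection number $1$ with the sum of the preceding ones.
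The total sum is the cycle in the figure.
Its intersection numbers with $P,Q,T$ are $-2,-1,-1$, and those with the other curves are $0$.
Thus, it is the fundamental cycle, the graph is rational, and $\rme(R)=4+3+2=9$.
By Proposition~\ref{smooth_curve}, there is no smooth curve.

We claim that the rearrangement
\[
T\;P\;Q\;\sfA\;\sfC\;P\;Q\;\sfB\;T\;Q
\]
is an Ulrich word. For the letters of $E_7$ and $E_6$, the condition (W2) follows from Example~\ref{ex_E7},
where $Q$ plays the role of $7$ in the second case.
Between the two occurrences of $T$, there are two $Q$'s.
Between the two occurrences of $P$, there are one $Q$ and three $7$'s.
Between the first and the second $Q$, the adjacent letters are two $6$'s in $\sfA$ and one $P$.
Between the second and the third $Q$, they are two $6$'s in $\sfB$ and one $T$.
This proves the claim, and hence $\uc(R)=1$ by Theorem~\ref{main}.
\end{proof}

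In particular, the bound $\uc(R)\le\min_vz_v$ coming from special CM modules is not always an equality.

\end{document}
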